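\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremA}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\area{\mathfrak m}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[A Counterexample to Spectral Mapping]{An Elementary Counterexample to Spectral Mapping for Subnormal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finite positive measure with compact support $K\subset\C$. The rational functions with poles off $K$ have a weak-star closure $R^\infty(K,\mu)$ in $L^\infty(\mu)$ and a norm closure $R^2(K,\mu)$ in $L^2(\mu)$. Answering a question of J.~Dudziak, L.~Yang proved that a function in $R^\infty(K,\mu)$ can have an inverse in $R^2(K,\mu)\cap L^\infty(\mu)$ and none in $R^\infty(K,\mu)$, even when the latter algebra has no $L^\infty$ summand. We give a short proof that uses only the maximum principle, Cauchy's theorem, and dominated convergence.
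\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Throughout, $M_0^+(\C)$ stands for the finite positive Borel measures on $\C$ with compact support, $\spt\mu$ for the support of $\mu$, and $\area$ for area measure. Let $K$ be a compact set containing $\spt\mu$, and write $\Rat(K)$ for the rational functions with no pole in $K$. Closing $\Rat(K)$ in the weak-star topology of $L^\infty(\mu)$ gives the algebra $R^\infty(K,\mu)$, and closing it in $L^2(\mu)$ gives the space $R^2(K,\mu)$. The algebra is \emph{pure} if it has no direct summand $L^\infty(\mu|_\Delta)$ with $\mu(\Delta)>0$.

A point $\lambda\in K$ belongs to the \emph{envelope} $E(K,\mu)$ if evaluation at $\lambda$ on $\Rat(K)$ is represented by a complex measure $\mu_\lambda\ll\mu$ with no atom at $\lambda$. The formula $\rho_{K,\mu}(f)(\lambda)=\int f\,d\mu_\lambda$ then turns each $f\in R^\infty(K,\mu)$ into a function on the envelope. This is Chaumat's map (see \cite[Chapter VI]{conway}).

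Now let $S$ be a subnormal operator, that is, the restriction of a normal operator to an invariant subspace $\mathcal H$. Let $N$ be its minimal normal extension and $\mu$ a scalar-valued spectral measure of $N$. Each $f\in R^\infty(\sigma(S),\mu)$ defines an operator $f(S)=f(N)|_{\mathcal H}$. One calls $S$ \emph{pure} if it has no nonzero normal summand, and \emph{$R^\infty$ pure} if the algebra $R^\infty(\sigma(S),\mu)$ is pure. In the latter case, $f(\sigma(S))$ means the essential range of $\rho_{\sigma(S),\mu}(f)$ with respect to area on the envelope.

J.~Dudziak \cite[page 386]{dud84} asked about both inclusions between $f(\sigma(S))$ and $\sigma(f(S))$. One of them was established in \cite[Theorem 1.1 and Corollary 1.2]{y23}.

\begin{theorem}[Yang 2023]\label{InvTheorem}
Let $S$ be an $R^\infty$ pure subnormal operator, let $\mu$ be as above, and let $f\in R^\infty(\sigma(S),\mu)$. If $0\notin f(\sigma(S))$, then $f$ has an inverse in $R^\infty(\sigma(S),\mu)$. In particular, $\sigma(f(S))\subset f(\sigma(S))$.
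\end{theorem}

Dudziak expected the opposite inclusion to fail, and proposed looking among the rationally cyclic operators. These are modelled by the operators $S_\mu$ of multiplication by $z$ on $R^2(K,\mu)$. L.~Yang confirmed this expectation in \cite{ynote} with the following result, and gave the same argument in more detail in \cite[Section 2]{y24}. The purpose of this note is to prove it more simply.

\begin{TheoremA}
One can find $\mu\in M_0^+(\C)$ and, with $K=\spt\mu$, a function $f\in R^\infty(K,\mu)$ such that $R^\infty(K,\mu)$ is pure, $|f|\ge1$ $\mu$-almost everywhere, and $f$ has an inverse in $R^2(K,\mu)\cap L^\infty(\mu)$ but none in $R^\infty(K,\mu)$.
\end{TheoremA}

The answer to Dudziak's question follows as in \cite{ynote}. This deduction is the only place where Theorem \ref{InvTheorem} is used.

\begin{corollary}
The inclusion $f(\sigma(S_\mu))\subset\sigma(f(S_\mu))$ fails for some $R^\infty$ pure operator $S_\mu$ and some $f\in R^\infty(\sigma(S_\mu),\mu)$.
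\end{corollary}

\begin{proof}
Take $\mu$ and $f$ from the Main Theorem. Since $K=\spt\mu$, we have $\sigma(S_\mu)=K$. Multiplication by $1/f$ preserves $R^2(K,\mu)$, so $f(S_\mu)$ is invertible. On the other hand, Theorem \ref{InvTheorem} forces $0\in f(\sigma(S_\mu))$.
\end{proof}

From Yang's proof we keep the inductive construction of $f$: holes are cut one at a time, and a simple pole is added in a hole if the function built so far is small there. We also keep the argument for purity. The two assertions about $1/f$ are proved differently.

To show $1/f\notin R^\infty(K,\mu)$, Yang prescribes a zero of $f$, studies the envelope, and uses Chaumat's theorem to pass from arc length to area. We stay with arc length and check that $\int dz/f\ne0$. This is the classical test for Roth's Swiss cheese \cite{roth} (see \cite[Chapter II]{gamelin}), with $1/f$ in place of $\bar z$.

To show $1/f\in R^2(K,\mu)$, Yang defines a weight on a family of annuli and splits $R^2(K,\mu)$ into a direct sum by estimating Cauchy transforms. We choose the weight last, so that a pointwise convergent sequence of rational functions becomes dominated. This device comes from Bram's proof that a $*$-cyclic normal operator is cyclic \cite{bram} (see also \cite{cz}).

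\section{\textbf{Proof of Main Theorem}}

Write $\D(a,r)$ for the open disk with center $a$ and radius $r$, and $\D=\D(0,1)$. Fix a dense sequence $\{\lambda_k\}$ in $\D$, and start with $K_0=\overline\D$ and $f_0(z)=2z$. We claim that there are disks $D_n=\D(z_n,r_n)$ and functions $f_n$ such that, with $K_n=K_{n-1}\setminus D_n$, the following hold for $n\ge1$.
\begin{enumerate}
\item $z_n$ is the first term of $\{\lambda_k\}$ that lies in $\Int K_{n-1}$. Moreover, $\overline{D_n}\subset\Int K_{n-1}$ and $r_n<5^{-n}$.
\item $f_n\in\Rat(K_n)$, and $1<|f_n|<5$ on $\partial K_n$.
\item $|f_n-f_{n-1}|<5^{-n}$ on $\partial K_{n-1}$.
\end{enumerate}

\begin{proof}
Note that $f_0$ satisfies (2). Given $K_{n-1}$ and $f_{n-1}$, choose $z_n$ as in (1) and put $w=f_{n-1}(z_n)$. By the maximum principle, $|w|<5$. Let $c=0$ if $|w|>1$, and let $c=3$ if $|w|\le1$. In either case,
\begin{equation}\label{Choice}
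1<|w+c/\zeta|<5\quad\text{for }|\zeta|=1.
\end{equation}
Set
\[
f_n(z)=f_{n-1}(z)+\frac{c\,r_n}{z-z_n}.
\]
As $r_n\to0$, we have $f_n\to f_{n-1}$ uniformly on $\partial K_{n-1}$, and $f_n(z_n+r_n\zeta)\to w+c/\zeta$ uniformly for $|\zeta|=1$. Since $\partial K_n=\partial K_{n-1}\cup\partial D_n$, any small enough $r_n$ gives (1)--(3).
\end{proof}

Let
\[
K=\bigcap_{n=0}^\infty K_n,\qquad \Gamma=\bigcup_{n=0}^\infty\partial K_n=\partial\D\cup\bigcup_{n=1}^\infty\partial D_n\subset K.
\]
Let $\nu$ be arc length on $\Gamma$, which is finite because $\sum r_n\le\frac14$. By (2) and (3), $f_n$ converges at every point of $\Gamma$ to a function $f$ with
\begin{equation}\label{Bounds}
1\le|f|\le5\ \text{ on }\Gamma,\qquad |f(z)-2z|\le\tfrac14\ \text{ on }\partial\D.
\end{equation}

\begin{lemma}\label{MainLemma}
With this notation, the following are true.
\begin{enumerate}
\item[(a)] $K$ has empty interior, and $\spt\nu=K$.
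\item[(b)] $R^\infty(K,\nu)$ is pure, and it contains $f$ but not $1/f$.
\item[(c)] There is a finite positive measure $\mu$, with the same null sets as $\nu$, such that $f$ and $1/f$ belong to $R^2(K,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): By (1) and induction, $\overline{D_1}\cup\dots\cup\overline{D_n}$ contains $\lambda_1,\dots,\lambda_n$. Thus any open disk centered at a point of $K$ meets some $D_n$. Its center is outside $D_n$, so it meets $\partial D_n$ too. Both assertions follow.

(b): The maximum principle gives $|f_n|\le5$ on $K$, so $f\in R^\infty(K,\nu)$ by dominated convergence. Orient $\partial\D$ counterclockwise and each $\partial D_n$ clockwise. On $\Gamma$ we then have $dz=g\,d\nu$ with $|g|=1$. A function $h\in\Rat(K)$ belongs to $\Rat(K_n)$ for all large $n$, and then $\int_{\partial K_n}h\,dz=0$ by Cauchy's theorem. Letting $n\to\infty$ and passing to the weak-star closure, we obtain
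\begin{equation}\label{Annihilator}
\int_\Gamma h\,dz=0\quad\text{for all }h\in R^\infty(K,\nu).
\end{equation}
If $L^\infty(\nu|_\Delta)$ is a summand, the choice $h=\bar g\chi_\Delta$ shows that $\nu(\Delta)=0$. Hence $R^\infty(K,\nu)$ is pure. Next, \eqref{Bounds} gives
\begin{equation}\label{Estimate}
\left|\int_\Gamma\frac{dz}{f}-\pi i\right|
\le\int_{\partial\D}\left|\frac1f-\frac1{2z}\right|d\nu+\sum_{n=1}^\infty2\pi r_n
\le\frac\pi4+\frac\pi2<\pi.
\end{equation}
So $h=1/f$ violates \eqref{Annihilator}.

(c): By (2), the rational function $1/f_n$ has no pole on $\partial K_n$. Since $K$ has empty interior, we can move the roots of its denominator off $K$ by an arbitrarily small perturbation. This produces $q_n\in\Rat(K)$ with $|q_n-1/f_n|<1/n$ on $\partial K_n$. Then $q_n\to1/f$ at every point of $\Gamma$, so the Borel function
\[
M=1+\sup_{n\ge1}|q_n|
\]
is finite on $\Gamma$. Define $d\mu=M^{-2}\,d\nu$. This is a finite measure with the same null sets as $\nu$, and $|q_n-1/f|\le M\in L^2(\mu)$. By dominated convergence, $q_n\to1/f$ and $f_n\to f$ in $L^2(\mu)$.
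\end{proof}

Measures with the same null sets have the same support and the same space $L^\infty$, with the same weak-star topology. Hence $\spt\mu=K$ and $R^\infty(K,\mu)=R^\infty(K,\nu)$. Together with \eqref{Bounds} and Lemma \ref{MainLemma}, this proves the Main Theorem. \qed

\begin{remark}
The Main Theorem does not require the operator $S_\mu$ itself to be pure, but Yang's example has this additional property. We can obtain it by thickening the circles.

Put $z_0=0$, $r_0=1$, $A_k=\{r_k\le|z-z_k|\le\frac43r_k\}$, and $X_n=A_0\cup\dots\cup A_n$. Run the construction from $K_0=\overline{\D(0,\frac43)}$, with $X_n$ in place of $\partial K_n$ and $K_n\setminus X_n$ in place of $\Int K_n$, requiring $\overline{\D(z_n,\frac43r_n)}\subset K_{n-1}\setminus X_{n-1}$. This is possible because \eqref{Choice} holds for $1\le|\zeta|\le\frac43$. As in (a), $\bigcup A_k$ is dense in $K$. Let $\nu=\sum_k r_k^{-1}\area|_{A_k}$, a finite measure with support $K$.

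For $1\le t\le\frac43$, let $\Gamma_t$ consist of the circles $|z-z_k|=tr_k$, oriented as before. The functional $h\mapsto\int_1^{4/3}\int_{\Gamma_t}h\,dz\,dt$ annihilates $\Rat(K)$ and equals $\int hg\,d\nu$ for some $g$ with $|g|=1$. On each $\Gamma_t$, the bound in \eqref{Estimate} becomes $\frac\pi4+\frac{2\pi}3<\pi$, so the functional does not annihilate $1/f$. Thus (b) holds. Every component of $\C\setminus X_n$ contains a point outside $K$, namely one of $z_1,\dots,z_{n+1}$ or a point with $|z|>\frac43$. Runge's theorem therefore gives $q_n\in\Rat(K)$ with $|q_n-1/f_n|<1/n$ on $X_n$, and (c) follows as before.

Finally, $q_n$ converges uniformly on each $A_k$, so $M$ is bounded there. Consequently all functions in $R^2(K,\mu)$ are analytic on each $\Int A_k$. If $h$ belongs to a normal summand of $S_\mu$, then $\|S_\mu^*h\|=\|\bar zh\|$, which means that $\bar zh\in R^2(K,\mu)$. Then $h$ and $\bar zh$ are both analytic on each $\Int A_k$, so $h=0$. Hence $S_\mu$ is pure.
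\end{remark}

\end{document}
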